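# First-order convergence of the Delarue–Menozzi scheme with Lipschitz coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delarue and Menozzi proved that their forward–backward algorithm for quasi-linear parabolic equations with Lipschitz coefficients converges with order 1/2 in time. Their algorithm regularizes a simpler scheme, whose convergence they left open. Under the same assumptions on the equation, we prove that the simpler scheme converges uniformly with order **one**, with no logarithmic loss, and that this order is optimal. We also show that order 1/2 is sharp for the regularized algorithm. For both schemes we improve the spatial error and prove uniform convergence of the gradient. A periodic truncation of the grid gives a Gaussian truncation error.

## 1. Setting and results

### 1.1. The equation and the schemes

On $[0,T]\times\mathbb R^d$, with $T>0$ arbitrary, consider
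$$
\partial_tu+\tfrac12\sigma\sigma^\top(x,u):D^2u+b(x,u,v)\cdot\nabla u+f(x,u,v)=0,\qquad v=\sigma(x,u)^\top\nabla u,\qquad u(T,\cdot)=H .
$$
We work under the assumption of [1].

**(A)** The functions $b(x,y,z)$, $f(x,y,z)$ and $\sigma(x,y)\in\mathbb R^{d\times d}$ are $K$-Lipschitz, and are bounded by $K$ at $(y,z)=0$. Moreover $\sigma\sigma^\top\ge\lambda\,\mathrm{Id}$ with $\lambda>0$, and $\|H\|_{C^{2+\alpha}}\le K$ with $\alpha\in(0,1)$.

Put $h=T/N$, $\ell=\sqrt h$ and $t_k=kh$. Write $u_k=u(t_k,\cdot)$, and similarly for other functions of $(t,x)$.

Let $Z$ be a standard Gaussian vector and fix $p\ge2$. A *quantizer* is a Borel function $\xi$ of $Z$ such that
$$
|\xi|\le K(1+|Z|),\qquad \|\xi-Z\|_{L^p}\le\varepsilon .
$$
The $M$-point quantizers of [1] have $\varepsilon=CM^{-1/d}$. They satisfy the growth condition, after enlarging $K$, because nearest-point projection onto $\{y_i\}$ gives $|\xi|\le2|Z|+\min_i|y_i|$.

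Let $\Pi$ be the nearest-point projection onto $\mathcal G=\delta\mathbb Z^d$. Let $U$ be uniform on $[-\frac12,\frac12]^d$ and independent of $Z$. For $\iota\in\{0,1\}$ set
$$
Y(\beta,S)=\Pi(h\beta+\ell S\xi+\iota\delta U).
$$
The choice $\iota=0$ is the projection used in [1]. For $\iota=1$, averaging over $U$ is exactly multilinear interpolation.

Start from $\bar u_N=H$ and $\bar v_N=\sigma(\cdot,H)^\top\nabla H$. For $x\in\mathcal G$ define
$$
\bar y=\bar u_{k+1}(x),\qquad S=\sigma(x,\bar y),\qquad \beta=b(x,\bar y,\bar z),\qquad Y=Y(\beta,S),
$$
$$
\bar v_k(x)=\ell^{-1}\mathbb E[\bar u_{k+1}(x+Y)\,\xi],\qquad
\bar u_k(x)=\mathbb E\,\bar u_{k+1}(x+Y)+hf(x,\bar y,\bar z').
$$
There are two choices of the predictors $\bar z,\bar z'$.

* **Natural scheme** ([1, (3.9)–(3.10)]): $\bar z=\bar z'=\bar v_{k+1}(x)$.
* **Regularized scheme** ([1, Algorithm 3.1]): $\bar z=\mathbb E\,\bar v_{k+1}(x+Y(0,S))$ and $\bar z'=\bar v_k(x)$.

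### 1.2. Previous results

Theorem 4.1 of [1] treats the regularized scheme with $\iota=0$, on a grid truncated at radius $R+\rho$. It bounds the error at time $0$ on $|x|_\infty\le R$ by $C(\mathcal E_{\rm DM}+R/(R+\rho))$, where
$$
\mathcal E_{\rm DM}=h^{1/2}+\delta/h+h^{-1/2}M^{-1/d}+h^{p/2+d/4-1/2}M^{-p/d}\delta^{-p-d/2}.
$$
The gradient is controlled only in $L^2$ along the discrete diffusion. Convergence of the natural scheme is left open in [1, §9.3].

In [2], the same authors introduced interpolation, for which the spatial error is $\delta^2/h$. They also used the stationarity of optimal quantizers to reduce the quantization error. The order in time was not improved.

First-order schemes are known for smooth coefficients [3, 4]. For coupled forward–backward systems with Lipschitz coefficients, Bender and Zhang [5] obtain order 1/2 under weak coupling or monotonicity. The recent a posteriori bounds of Bender and Flierl [6] allow strong coupling, and have root-mean-square order at most 1/2.

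In the linear case, the time error is the weak error of the Euler scheme. The general bound for $\gamma$-Hölder coefficients, $\gamma\le1$, is $h^{\gamma/2}$ (Mikulevičius–Platen [7], Konakov–Menozzi [8]). Holland's theorem [9] gives every order below one for Lipschitz drift, but requires $\sigma$ to have Lipschitz derivatives. I know of no earlier first-order bound for merely Lipschitz $\sigma$, even in the linear case.

### 1.3. New results

Put
$$
\kappa=\frac{\varepsilon\sqrt h}{\delta},\qquad
\mathcal E=h+\frac{\delta^2}{h}+\frac\delta h\,\kappa^{p/(p+1)} .
$$
If $\iota=1$ and $\xi$ is stationary, meaning $\mathbb E[Z\mid\xi]=\xi$, put instead $\mathcal E=h+\delta^2/h$. We also allow pure time discretization: $\delta=\varepsilon=\kappa=0$, $\mathcal G=\mathbb R^d$, $\Pi=\mathrm{Id}$ and $\mathcal E=h$.

For the natural scheme set $\mu=0$. For the regularized scheme let $\mu$ be the Lipschitz constant of $b$ in $z$.

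**Theorem 1.** Assume (A). There are $c,C>0$, depending only on $d,T,K,\lambda,\alpha,p$, with the following property. If $N\ge3$, $\kappa\le c$ and $\mathcal E\log^2N\le c$, then
$$
\max_k\sup_{\mathcal G}|\bar u_k-u_k|\le C(\mathcal E+\mu\sqrt h),\tag{1}
$$
$$
\max_k\sup_{\mathcal G}|\bar v_k-v_k|\le C\big(\mathcal E+\mu\sqrt h+(h+\delta)h^{(\alpha-1)/2}\big),\tag{2}
$$
$$
\sup_{x_0}\;h\sum_k\int_{B(x_0,1)}|\bar v_k-v_k|(\Pi x)\,dx\le C(\mathcal E+\mu\sqrt h).\tag{3}
$$

Thus the natural scheme has error $O(h)$ with $\delta=h$ and a sufficiently fine quantizer. The same holds for the regularized scheme when $b$ does not depend on $z$.

The theorem covers the whole range in which the bound of [1] is informative. Indeed, $\mathcal E_{\rm DM}\le1$ forces $\delta\le h$ and $\kappa^p\le Ch^{1/2}$. The hypotheses then hold for small $h$, and
$$
\mathcal E\le C\,h^{1/(2p+2)}\,\mathcal E_{\rm DM}.
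$$

Taking $\delta=0$, $f=0$ and coefficients depending only on $x$ gives the following.

**Corollary.** For an SDE with bounded Lipschitz coefficients and uniformly elliptic diffusion, the Euler–Maruyama scheme satisfies $|\mathbb EH(\bar X_T)-\mathbb EH(X_T)|\le Ch$ for $H\in C_b^{2+\alpha}$.

To obtain finite grids, fix a smooth 4-periodic function $\pi_0$ equal to the identity on $[-1,1]$. Put $\pi_\Lambda(x)=(\Lambda\pi_0(x_i/\Lambda))_{i\le d}$.

**Theorem 2.** Assume the hypotheses of Theorem 1, with $c$ decreased if necessary. Let $\delta>0$, $R>0$ and $\rho\ge1$.

1. If $\rho\ge C(1+\|\xi\|_\infty)h^{-1/2}$, the truncation of [1] does not change $\bar u_0,\bar v_0$ at nodes with $|x|_\infty\le R$.
2. For any $\rho\ge 1$, choose $\Lambda\in\delta\mathbb N$ with $\Lambda\ge R+\rho$, and replace $x$ by $\pi_\Lambda(x)$ in $b,f,\sigma,H$. The scheme is then periodic, with $(4\Lambda/\delta)^d$ nodes. At nodes with $|x|_\infty\le R$, it satisfies (1) and, for the value function of the original equation, incurs only the additional error $Ce^{-\rho^2/C}$.

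No new estimate is claimed for the truncation of [1] when $\rho$ is smaller than in part 1.

For example, take $\iota=1$, $p=2$, $\delta=h$ and $\rho=C\sqrt{\log N}$. Use an $L^2$-optimal quantizer, which is stationary [15], with $M=Ch^{-d/2}$ points. The periodic natural scheme reaches accuracy $\epsilon$ in $O(\epsilon^{-1-3d/2}\log^{d/2}(1/\epsilon))$ operations. The bound of [1] requires at least order $\epsilon^{-2-6d}$ operations.

**Theorem 3 (sharpness).**

1. Neither $h$ nor $\delta^2/h$ can be replaced by a smaller order in (1).
2. Any method that evaluates the coefficients only at $x\in\delta\mathbb Z^d$ has worst-case error at least $c'\delta$ over the class (A), for some $c'>0$ and all small $\delta$.
3. There are fixed $K,\lambda,c'>0$ such that, for every small $h$, some one-dimensional data satisfying (A) have the following property. For all parameters with $\kappa\le c$ and $\mathcal E\le3h$, the regularized scheme satisfies $|\bar u_0(0)-u_0(0)|\ge c'\sqrt h$.

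Part 3 shows that no bound uniform over (A) can improve the time exponent for Algorithm 3.1 of [1]. Its regularization costs half an order.

**Method.** The local error is only $O(h^{3/2})$. We show that it splits into a telescoping part, $h^2$ times the divergence of a bounded field, and a remainder that is $O(h^2)$ on average. A corrector of size $h$ removes the first two parts. Stability is then proved by expanding the error along the true diffusion semigroup. This needs no regularity of $\bar u$ or $\bar v$, which was the obstruction in [1].

Smallness of the Euler local error in negative norms is used in [9, 10]. Correcting the solution before applying stability goes back to Strang [12]. The stability argument is a variant of the parametrix method, applied to Markov chains in [11]. Interpolation and the use of stationarity come from [2].

## 2. Tools

Constants $C$, including those implicit in $O(\cdot)$, depend only on $d,T,K,\lambda,\alpha,p$. We assume $h\le1$. Put
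$$
\Sigma=\sigma(x,u),\quad A=\Sigma\Sigma^\top,\quad L=\tfrac12A:D^2,\quad g=b(x,u,v)\cdot\nabla u+f(x,u,v).
$$
Then $(\partial_t+L)u=-g$. We use three standard facts.

**Regularity.** By [1, Theorem 2.1], $u\in C^{1,2}$, the functions $u,\nabla u,D^2u,\partial_tu$ are bounded by $C$, and $\nabla u$ is $\frac12$-Hölder in time. Hence $\Sigma,A$ are bounded and Lipschitz in $(t,x)$. The functions $g,v$ are bounded, Lipschitz in $x$ and $\frac12$-Hölder in $t$. Schauder's theorem [13, IV.5] then gives $\|u\|_{C^{1+\alpha/2,2+\alpha}}\le C$. This includes the $\frac{1+\alpha}2$-Hölder continuity of $\nabla u$ in time.

**Heat kernel** [13, IV.11–13]. Let $Q_{s,t}$ be the transition operators of $dX=\Sigma(t,X)\,dB$, and put $Q_k=Q_{t_k,t_{k+1}}$. They preserve affine functions. Let $\gamma_t$ be the density of $\mathcal N(0,C_0t\,\mathrm{Id})$, with $C_0$ large enough. Then
$$
|D^mQ_{s,t}\phi|\le C(t-s)^{-m/2}\,\gamma_{t-s}*|\phi|,\qquad m=0,1,2.\tag{4}
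$$
The parametrix remainder estimate gives
$$
\|Q_k(x,\cdot)-\mathcal N(x,hA_{k+1}(x))\|_{\rm TV}\le C\ell^\alpha.\tag{5}
$$

**Local Sobolev estimates** ([14, Ch. VII], [13, Lemma II.3.3]). Fix $q=(d+2)/(1-\alpha)$. For a cylinder $\mathcal C$ put
$$
[W]_{\mathcal C}=\Big(\operatorname{avg}_{\mathcal C}\,(|\partial_tW|+|D^2W|)^q\Big)^{1/q}.
$$
Let $r\le1+\sqrt T$, and let $W$ be locally in $W^{1,2}_q$. The interior estimate, on $\mathcal C'=(t,t+2r^2)\times B(x,4r)$, is
$$
[W]_{(t,t+r^2)\times B(x,3r)}\le C\sup_{\mathcal C'}\big(|(\partial_t+L)W|+r^{-2}|W|\big).\tag{6}
$$
The Sobolev–Poincaré inequality, on $\mathcal C=(t,t+r^2)\times B(x,2r)$, provides a time-independent affine function $P$ such that
$$
\sup_{\mathcal C}\big(r^{-2}|W-P|+r^{-1}|\nabla(W-P)|\big)\le C[W]_{\mathcal C}.\tag{7}
$$

### Majorants

Call a function $\omega\ge0$ *slow* if $\omega(y)\le e^{|x-y|/\ell}\omega(x)$ for all $x,y$. The least slow majorant of a bounded function $|\phi|$ is
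$$
\phi^\sharp(x)=\sup_y|\phi(y)|e^{-|x-y|/\ell}.
$$
Sums of slow functions are slow, as are their convolutions with finite positive measures. Every slow function satisfies $\omega\le C\gamma_h*\omega$.

For a nonnegative family $\omega=(\omega_k)_{0\le k<N}$, extended by zero for $k\ge N$, define the Kato-type norm
$$
\|\omega\|_{\mathcal K}=\sup_{k\ge0,\;x}\ \sum_{n\ge1}h\,t_n^{-1/2}(\gamma_{t_n}*\omega_{k+n-1})(x).
$$
The shift $\omega_k\mapsto\omega_{k+1}$ does not increase this norm. Neither does spatial convolution with a probability measure.

Call a family *admissible* if its members are slow and
$$
\|\omega\|_{\mathcal K}\le C,\qquad \sup_{k,x}\omega_k(x)\le C\ell^{\alpha-1}.
$$
The constant family $1$ is admissible. Sums and shifts of admissible families are admissible.

### Coupling

Call a random vector $Y$ *short* if $\mathbb Ee^{m|Y|/\ell}\le C_m$ for every $m$. Suppose that $Y,Y'$ are short and that $|\nabla\phi(x+y)|\le a\,e^{2|y|/\ell}$ for all $y$. Then Cauchy–Schwarz gives
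$$
|\mathbb E\phi(x+Y)-\mathbb E\phi(x+Y')|\le Ca\|Y-Y'\|_{L^2}.\tag{8}
$$
If $X_{t_k}=x$, then $X_s-x$ is short for $s\in[t_k,t_{k+1}]$. With $Z=(B_{t_{k+1}}-B_{t_k})/\ell$, Itô's isometry gives
$$
\|X_{t_{k+1}}-x-\ell\Sigma_{k+1}(x)Z\|_{L^2}\le Ch.\tag{9}
$$

## 3. One more derivative, on average

**Lemma 4.** Let $W$ be locally in $W^{1,2}_q$ on $[0,T)\times\mathbb R^d$, with $|(\partial_t+L)W|\le C$. Suppose that on $[0,T]\times\mathbb R^d$,
$$
|W(s,x)-W(s',x)|\le C|s-s'|^{\frac{1+\alpha}2},\qquad
|\nabla W(s,y)-\nabla W(s',x)|\le C(|y-x|+|s-s'|^{\frac12})^\alpha.\tag{10}
$$
Then there is an admissible $\omega$ such that, for $s,s'\in[t_k,t_{k+1}]$,
$$
|W(s,x)-W(s',x)|\le h\omega_k(x),\qquad
|\nabla W(s,y)-\nabla W(s',x)|\le\ell\,\omega_k(x)e^{|y-x|/\ell}.
$$

*Proof.* Let $o_k(x)$ be the supremum of
$$
h^{-1}|W(s,x)-W(s',x)|+\ell^{-1}|\nabla W(s,y)-\nabla W(s',x)|
$$
over $s,s'\in[t_k,t_{k+1}]$ and $|y-x|\le\ell$. Chaining from $x$ to $y$ in steps of length $\ell$ proves both inequalities with $\omega_k=2o_k^\sharp$. By (10), $\omega_k\le C\ell^{\alpha-1}$. It remains to bound the $\mathcal K$-norm.

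Put $\chi_j(y)=[W]_{(t_j,t_{j+1})\times B(y,2\ell)}$ for $j\le N-2$, and $\chi_{N-1}=\ell^{\alpha-1}$. By (7), or by (10) for the last index, $o_j(z)\le C\chi_j(y)$ whenever $|y-z|\le\ell$. Therefore
$$
o_j^\sharp\le C\,(\ell^{-d}e^{-|\cdot|/\ell})*\chi_j ,
$$
and it suffices to prove $\|\chi\|_{\mathcal K}\le C$.

We claim that for every interval $J=\{k,\dots,k+m-1\}\subset\{0,\dots,N-1\}$ and every $r\ge\sqrt{mh}$,
$$
h\sum_{j\in J}\operatorname{avg}_{B(x,r)}\chi_j\le C(mh)^{(1+\alpha)/2}.\tag{11}
$$

Suppose first that $k+2m\le N$. By covering the ball, we may assume $r^2=mh$. By Jensen and Fubini, the left side is at most $Cr^2[W]_{(t_k,t_k+r^2)\times B(x,3r)}$. Apply (6) to $W$ minus its spatial tangent affine function at $(t_k,x)$. By (10) this difference is $O(r^{1+\alpha})$, and (11) follows.

If $k+2m>N$, intersect $J$ with $\{N-1\}$ and with the blocks $\{j:2^i<N-j\le2^{i+1}\}$, $i\ge0$. Only blocks with $2^i<2m$ occur. Each intersection with a block falls under the first case and contributes at most $C(2^ih)^{(1+\alpha)/2}$. The index $N-1$ contributes $h^{(1+\alpha)/2}$. Summing proves (11).

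Finally, in the sum defining $\|\chi\|_{\mathcal K}$, group the terms with $2^i\le n<2^{i+1}$ and put $r^2=2^ih$. For these terms $\gamma_{t_n}(z)\le Cr^{-d}e^{-|z|^2/(Cr^2)}$. Cover space by balls of radius $r$ and use (11). The group contributes at most $Cr^{-1}r^{1+\alpha}=Cr^\alpha$. These bounds are summable over dyadic $r^2\le T$. ∎

The lemma applies to $W=\partial_iu$. Indeed, let a superscript $a$ denote the difference quotient of step $a$ in direction $\mathbf e_i$. Then
$$
(\partial_t+L)u^a=-g^a-\tfrac12A^a:D^2u(t,x+a\mathbf e_i)\tag{12}
$$
is bounded uniformly in $a$. By (6) and weak compactness, $\partial_iu$ is locally in $W^{1,2}_q$ and $|(\partial_t+L)\partial_iu|\le C$. Schauder's estimate gives (10).

We obtain an admissible $\omega$, with $\omega_k\ge1$ for $k<N$, such that for $s,s'\in[t_k,t_{k+1}]$,
$$
|\nabla u(s,x)-\nabla u(s',x)|\le h\omega_k(x),\qquad
|D^2u(s,y)-D^2u(s',x)|\le\ell\,\omega_k(x)e^{|y-x|/\ell}.\tag{13}
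$$

## 4. The corrector

Let $G_k\phi(x)=\mathbb E\phi(x+\ell\Sigma_{k+1}(x)Z)$.

**Proposition 5.** After enlarging the admissible family $\omega$, there are $C^1$ functions $w_k$, with $w_N=0$, such that $\tilde u_k=u_k+w_k$ satisfies, for $k<N$,
$$
|w_k|\le Ch,\qquad|\nabla w_{k+1}|\le h\omega_k,\qquad
|\tilde u_k-G_k\tilde u_{k+1}-hg_{k+1}|\le h^2\omega_k .
$$

*Proof.* **Step 1: the leading local error.** Fix $k$. For a freezing point $x$ define
$$
G^x_s\phi(y)=\mathbb E\phi(y+\sqrt s\,\Sigma_{k+1}(x)Z),\qquad
\Phi^x(y)=\tfrac12A_{k+1}(y):D^2u_{k+1}(x)+g_{k+1}(y),
$$
$$
\tau^x=-\int_0^h(G_s^x\Phi^x-\Phi^x)\,ds .
$$
The functions $\Phi^x$ are uniformly Lipschitz. For $t\in[t_k,t_{k+1}]$, the equation and (13) give
$$
\begin{aligned}
(\partial_tu+\tfrac12A_{k+1}(x):D^2u)(t,y)
&=-\tfrac12\big(A(t,y)-A_{k+1}(x)\big):D^2u(t,y)-g(t,y)\\
&=-\big(\Phi^x(y)-\Phi^x(x)\big)-g_{k+1}(x)+O\big(h\omega_k(x)e^{2|y-x|/\ell}\big).
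\end{aligned}
$$
Itô's formula for the frozen Gaussian process therefore yields
$$
G_ku_{k+1}(x)+hg_{k+1}(x)-u_k(x)=\tau^x(x)+O(h^2\omega_k(x)).\tag{14}
$$

**Step 2: divergence structure.** Define the vector field
$$
V^x=-\frac1{2h^2}\int_0^h(h-s)\,A_{k+1}(x)\,G^x_{h+s}\nabla\Phi^x\,ds .
$$
The heat equation and an integration by parts in $s$ give
$$
h^2\operatorname{div}V^x=-\int_0^h(h-s)\,\partial_sG^x_{h+s}\Phi^x\,ds=G_h^x\tau^x .
$$
Since $\nabla\Phi^x$ is bounded,
$$
\|\tau^x\|_\infty\le Ch\ell,\qquad\|\nabla\tau^x\|_\infty\le Ch,\qquad\|D^mV^x\|_\infty\le C\ell^{-m}\quad(m\le2).\tag{15}
$$

Next we vary the freezing point. Put
$$
\mathfrak d(x,y)=|x-y|+|D^2u_{k+1}(x)-D^2u_{k+1}(y)|\le2\ell\,\omega_k(y)e^{|x-y|/\ell}.
$$
The function $\Phi^x-\Phi^y$ is $C\mathfrak d$-Lipschitz. The centered Gaussian laws defining $G^x_s$ and $G^y_s$ are within $C\sqrt s\,|x-y|$ in the coupling through $Z$. They are within $C|x-y|$ in total variation. Hence
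$$
\|\tau^x-\tau^y\|_\infty+\|G_h^x\tau^x-G_h^y\tau^y\|_\infty\le Ch\ell\,\mathfrak d(x,y),\qquad
\|V^x-V^y\|_\infty\le C\mathfrak d(x,y).\tag{16}
$$

Let $\varphi_\ell$ be a standard mollifier supported in $B(0,\ell)$. Average over the freezing point:
$$
\tau_k(y)=\int\varphi_\ell(y-x)\tau^x(y)\,dx,\qquad V_k(y)=\int\varphi_\ell(y-x)V^x(y)\,dx .
$$
These functions also satisfy (15). By (16),
$$
\tau_k(y')=\tau^y(y')+O\big(h^2\omega_k(y)e^{|y'-y|/\ell}\big).
$$
So $\tau^x(x)$ may be replaced by $\tau_k(x)$ in (14), and $G_k\tau_k(y)=G_h^y\tau^y(y)+O(h^2\omega_k(y))$. Since $\int\nabla\varphi_\ell=0$,
$$
h^2\operatorname{div}V_k(y)=\int\varphi_\ell(y-x)G_h^x\tau^x(y)\,dx+h^2\int\nabla\varphi_\ell(y-x)\cdot\big(V^x(y)-V^y(y)\big)dx .
$$
Another application of (16) gives
$$
h^2\operatorname{div}V_k=G_k\tau_k+O(h^2\omega_k).\tag{17}
$$
Finally, mollify $\tau_k$ at scale $h$. This makes it $C^1$, preserves (15), and changes it by $O(h^2)$. So (14) and (17) remain valid. Set $\tau_N=0$ and $V_N=0$.

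**Step 3: a vector potential.** Put $\Psi_N=0$ and define, backward in $k$,
$$
\Psi(s)=Q_{s,t_{k+1}}\Psi_{k+1}+(t_{k+1}-s)V_{k+1},\qquad s\in[t_k,t_{k+1}].
$$
For $\phi\in C_b^2$, subtracting a tangent affine function in (4) gives
$$
|D^2Q_{s,t}\phi|\le C(D^2\phi)^\sharp\qquad(0<t-s\le h).\tag{18}
$$
By induction, $\Psi_k\in C_b^2$ and $\Psi$ is locally in $W^{1,2}_q$. By (15), $|\Psi|\le C$ and
$$
|(\partial_s+L)\Psi|=|-V_{k+1}+(t_{k+1}-s)LV_{k+1}|\le C .
$$
For $t>T$, extend $\Psi$ by zero and $A$ constantly in time. Then (6) bounds $[\Psi]_{\mathcal C}$ on cylinders of unit size. On cylinders of size $r\le1$ it follows that $[\Psi]_{\mathcal C}\le Cr^{-(d+2)/q}=Cr^{\alpha-1}$. By (7), $|\nabla\Psi|\le C$ and $\Psi$ satisfies (10).

Lemma 4 now gives an admissible $\omega'$, which we may take at least $1$, such that
$$
|\nabla\Psi_{k+1}(y)-\nabla\Psi_{k+1}(x)|\le\ell\,\omega_k'(x)e^{|y-x|/\ell}.
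$$
Subtracting the tangent affine function in (4), and using (15), we get $|D^2\Psi_k|\le C\omega'_k$.

We also need the commutator bound
$$
|\partial_iQ_k\phi-Q_k\partial_i\phi|\le Ch(D^2\phi)^\sharp,\qquad\phi\in C_b^2.\tag{19}
$$
To prove it, let $\psi(s)=Q_{s,t_{k+1}}\phi$. The computation in (12), together with (18), gives $|(\partial_s+L)\psi^a|\le C(D^2\phi)^\sharp$ for $0<a\le\ell$. Apply Itô's formula along $X$, use that $X_s-x$ is short, and let $a\to0$.

**Step 4: conclusion.** Set
$$
w_k=\tau_k+h\operatorname{div}\Psi_k .
$$
Then $w_N=0$, $|w_k|\le Ch$ and $|\nabla w_k|\le Ch\omega_k'$. Moreover,
$$
w_k-\tau_k-Q_kw_{k+1}=h(\operatorname{div}Q_k\Psi_{k+1}-Q_k\operatorname{div}\Psi_{k+1})+(h^2\operatorname{div}V_{k+1}-Q_k\tau_{k+1}).
$$
Both terms vanish for $k=N-1$. Otherwise the first is $O(h^2\omega'_{k+1})$ by (19). By (8), (9) and (15), $Q_k\tau_{k+1}=G_{k+1}\tau_{k+1}+O(h^2)$. So the second is $O(h^2\omega_{k+1})$ by (17).

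Again by (8) and (9), $(Q_k-G_k)w_{k+1}=O(h^2\omega'_{k+1})$. Thus
$$
w_k-G_kw_{k+1}=\tau_k+O\big(h^2(\omega_{k+1}+\omega'_{k+1})\big).
$$
This cancels the leading term in (14). Replace $\omega_k$ by $C(\omega_k+\omega_{k+1}+\omega'_{k+1})$. ∎

## 5. One step of the discrete scheme

**Lemma 6.** Suppose that $N\ge3$, $\kappa\le1$ and $\mathcal E\log^2N\le1$. Let $|\beta|,|S|\le C$ and $SS^\top\ge\lambda\,\mathrm{Id}$. Then $Y=Y(\beta,S)$ is short, and:

(a) $\|Y-\ell SZ\|_{L^2}\le C(h+\delta)$.

(b) $|\mathbb EY-h\beta|+|\mathbb E[YY^\top]-hSS^\top|\le Ch\mathcal E$.

(c) $|\mathbb E\xi|+|\mathbb E[\xi Y^\top]-\ell S^\top|+\max_{i,j}|\mathbb E[\xi Y_iY_j]|\le C\ell\mathcal E$.

(d) If $x\in\mathcal G$ and $\phi=\phi\circ\Pi$ is bounded and Borel, then
$$
|\mathbb E\phi(x+Y)-Q_k\phi(x)|\le C\big(\kappa^{\frac p{p+1}}+\ell^\alpha+\delta/\ell+|S-\Sigma_{k+1}(x)|\big)^{1/2}\phi^\sharp(x).
$$

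*Proof.* Note that $\ell\varepsilon=\kappa\delta\le\delta\le\min(\ell,\mathcal E)$. Put $Y^0=h\beta+\ell SZ$ and $\Delta=Y-Y^0$. Then $|Y|\le C\ell(1+|Z|)$ and $\|\Delta\|_{L^2}\le C\delta$. This proves shortness and (a).

Let $\mathcal A$ be the event $Y\ne\Pi(Y^0+\iota\delta U)$. It is null if $\delta=0$. Otherwise, let $a>0$. On $\mathcal A$, either $\ell|S(\xi-Z)|>a\delta$, or some coordinate of $Y^0+\iota\delta U$ is within $a\delta$ of a cell boundary. Given $U$, each coordinate is Gaussian with standard deviation at least $\sqrt\lambda\,\delta$. Thus $\mathbb P(\mathcal A)\le C((\kappa/a)^p+a)$, and optimizing gives
$$
\mathbb P(\mathcal A)\le C\kappa^{p/(p+1)}.\tag{20}
$$

We next show that
$$
|\mathbb E\Delta|\le Ch\mathcal E,\qquad|\mathbb E[\Delta Z^\top]|+|\mathbb E\xi|\le C\ell\mathcal E,\qquad|\mathbb E[\xi Z^\top]-\mathrm{Id}|\le C\mathcal E.\tag{21}
$$
This is trivial for $\delta=0$.

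If $\iota=1$, then $\mathbb E[\Delta\mid Z]=\ell S(\xi-Z)$. If $\xi$ is also stationary, then $\mathbb E\xi=0$ and
$$
\mathrm{Id}-\mathbb E[\xi Z^\top]=\mathbb E[(Z-\xi)(Z-\xi)^\top]=O(\varepsilon^2)=O(\delta^2/h).
$$
This proves (21) in the stationary interpolated case.

In all other cases, the definition of $\mathcal E$ gives $\varepsilon\le\ell\mathcal E$. This proves the assertions about $\xi$, and all of (21) when $\iota=1$.

For $\iota=0$, split $\Delta=\Delta_1+\Delta_2$, with $\Delta_1=Y-\Pi Y^0$ and $\Delta_2=\Pi Y^0-Y^0$. By (20),
$$
\mathbb E|\Delta_1|\le C\delta\,\mathbb P(\mathcal A)+C\ell\varepsilon\le Ch\mathcal E.
$$
Splitting at $|Z|=1/\ell$ and using the Gaussian tail gives $\mathbb E[|\Delta_1||Z|]\le C\ell\mathcal E+C\ell^3\le C\ell\mathcal E$.

Each coordinate of $\Delta_2$ is a mean-zero $\delta$-periodic sawtooth function of the corresponding coordinate of $Y^0$. Its Fourier series and the Gaussian characteristic function give
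$$
|\mathbb E\Delta_2|+|\mathbb E[\Delta_2Z^\top]|\le C\sum_{n\ge1}(\delta+n\ell)e^{-2\pi^2\lambda n^2h/\delta^2}\le Ch^2,
$$
because $h/\delta^2\ge\log^2N$. This completes (21).

Expanding $Y=Y^0+\Delta$ now proves (b) and the first two bounds in (c). Here we use $\mathbb E|\Delta|^2\le C\delta^2\le Ch\mathcal E$ and $\mathbb E[|\xi-Z||\Delta|]\le C\varepsilon\delta\le C\ell\mathcal E$. Third moments of $Z$ vanish, so (a) and Cauchy–Schwarz give
$$
|\mathbb E[\xi Y_iY_j]|\le Ch\varepsilon+C\ell(h+\delta)\le C\ell\mathcal E.
$$

For (d), note that $\phi(x+Y)=\phi(x+Y^0+\iota\delta U)$ outside $\mathcal A$. The law of $Y^0+\iota\delta U$ is within $C(\ell+\delta/\ell+|S-\Sigma_{k+1}(x)|)$ of $\mathcal N(0,hA_{k+1}(x))$ in total variation. All increments involved are short, and $|\phi(x+y)|\le\phi^\sharp(x)e^{|y|/\ell}$. So (5), (20) and Cauchy–Schwarz give (d). ∎

## 6. Proof of Theorem 1

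Take $c\le1$ and put $\eta=c^{1/4}/\log N$. Then
$$
\max(\ell,\delta/\ell)\le\sqrt{\mathcal E}\le c^{1/4}\eta .
$$
In this section $C$ is independent of $c$, and $o(1)$ denotes a constant that tends to zero with $c$.

We first study a clipped scheme. At $(k,x)$, replace $\bar y$ by its projection onto $[u_{k+1}(x)-\eta,u_{k+1}(x)+\eta]$. Replace $\bar z$ by its projection onto the closed unit ball centered at $v_{k+1}(x)$. These projections do not increase the errors of the predictors. They ensure that $\beta,S$ are bounded and that $|S-\Sigma_{k+1}(x)|\le C\eta$. We will show at the end that the clipping is never active.

Take $\omega$ and $\tilde u$ from Proposition 5. Put $s_k=\mathcal E+(h+\delta)\omega_k$ for $k<N$, and $s_N=0$. These functions are slow, and
$$
\|s\|_{\mathcal K}\le C\mathcal E,\qquad \sup s_k\le\mathcal E+C(h+\delta)\ell^{\alpha-1}.\tag{22}
$$

**Step 1: consistency.** Fix $x\in\mathcal G$ and write
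$$
\tilde u_{k+1}(x+y)=\tilde u_{k+1}(x)+\nabla u_{k+1}(x)\cdot y+\tfrac12y^\top D^2u_{k+1}(x)y+\mathcal R(y).
$$
By (13) and Proposition 5, $\mathcal R(0)=0$ and $|\nabla\mathcal R(y)|\le Ch\omega_k(x)e^{2|y|/\ell}$.

Use Lemma 6(b) on the polynomial. Use (8) and Lemma 6(a) on $\mathcal R$. Since $\ell\omega_k\le C$, Proposition 5 gives
$$
\mathbb E\tilde u_{k+1}(x+Y)=\tilde u_k-hg_{k+1}+h\beta\cdot\nabla u_{k+1}+h\,O(s_k+|S-\Sigma_{k+1}|).\tag{23}
$$
Here and below, functions without an argument are evaluated at $x$.

Also $\mathbb E|\mathcal R(Y)\xi|\le Ch\ell\omega_k$, and $|v_k-v_{k+1}|\le Ch\omega_k$ by (13). So Lemma 6(c) gives
$$
\ell^{-1}\mathbb E[\tilde u_{k+1}(x+Y)\xi]=v_k+O(s_k+|S-\Sigma_{k+1}|).\tag{24}
$$

**Step 2: representation of the error.** On $\mathcal G$ let $e_k=\bar u_k-\tilde u_k$. Extend it to $\mathbb R^d$ by
$$
e_N=0,\qquad e_k=Q_ke_{k+1}+h\theta_k,
$$
where $\theta_k=\theta_k\circ\Pi$ is determined by the values of $e_k$ on $\mathcal G$. By backward induction, all these functions are bounded and Borel. Put $r_k=\theta_k^\sharp$, and $\theta_k=r_k=0$ for $k\ge N$.

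For $-1\le k<N$ we have
$$
e_{k+1}=h\theta_{k+1}+\hat e_{k+1},\qquad\hat e_{k+1}=h\sum_{j=k+2}^{N-1}Q_{t_{k+1},t_j}\theta_j .
$$
Define the slow functions
$$
I_k=\sum_{n\ge1}h\,t_n^{-1/2}\gamma_{t_n}*r_{k+n},\qquad J_k=\sum_{n\ge1}n^{-1}\gamma_{t_n}*r_{k+n}.
$$
Recall that $r_j\le C\gamma_h*r_j$, and that $\gamma_t\le C\gamma_{t'}$ for $t\le t'\le2t$. With (4), these give
$$
\ell r_{k+1}+|e_{k+1}|+|\hat e_{k+1}|+|\nabla\hat e_{k+1}|+I_{k+1}\le CI_k,\qquad|D^2\hat e_{k+1}|\le CJ_k.\tag{25}
$$
By definition, $I_k\le\|r\|_{\mathcal K}$.

**Step 3: the gradient and the coefficients.** By (25),
$$
|\bar y-u_{k+1}|+|S-\Sigma_{k+1}|\le C(h+I_k).
$$
Since $Y$ is short and $|\mathbb E\xi|\le C\ell$,
$$
\ell^{-1}\big|\mathbb E[e_{k+1}(x+Y)\xi]\big|\le C\big(\ell r_{k+1}+|\hat e_{k+1}|+(\nabla\hat e_{k+1})^\sharp\big)\le CI_k .
$$
Together with (24), this proves
$$
|\bar v_k-v_k|\le C(s_k+I_k)\quad\text{on }\mathcal G.\tag{26}
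$$

Apply (26) at $k$ and $k+1$, recalling that $\bar v_N=v_N$. Both $\bar v_k(x)$ and $\bar v_{k+1}(x)$ are then within $C(s_k+s_{k+1}+I_k)$ of $v_{k+1}(x)$. The regularized predictor satisfies the same bound with an additional $C\ell$. Indeed, the majorants are slow, $Y(0,S)$ is short, and $v_{k+1}$ is Lipschitz.

For both schemes we conclude that
$$
|\beta\cdot\nabla u_{k+1}+f(x,\bar y,\bar z')-g_{k+1}|\le C(s'_k+I_k),\qquad s_k':=s_k+s_{k+1}+\mu\ell .
$$
Subtracting (23) from the definition of the scheme gives
$$
h\theta_k(x)=\mathbb Ee_{k+1}(x+Y)-Q_ke_{k+1}(x)+h\,O(s_k'+I_k).\tag{27}
$$

**Step 4: a convolution inequality.** By Lemma 6(d), the part $h\theta_{k+1}$ of $e_{k+1}$ contributes at most $o(1)hr_{k+1}$ to (27).

For the smooth part, subtract the tangent affine function of $\hat e_{k+1}$ at $x$. This affine function contributes at most $ChI_k$, since $|\mathbb EY|\le Ch$ and $X$ is a martingale. The remainder has gradient at most $C\ell J_k(x)e^{2|y|/\ell}$ at $x+y$. By (9) and Lemma 6(a),
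$$
\|x+Y-X_{t_{k+1}}\|_{L^2}\le C(h+\delta+\ell\eta)\le C\ell\eta .
$$
So, by (8), the remainder contributes at most $Ch\eta J_k$.

We have bounded $|\theta_k|$ on $\mathcal G$ by a slow function. Since $|x-\Pi x|\le C\ell$, the bound extends to $\mathbb R^d$ with a constant factor, and hence to $\theta_k^\sharp$. Thus
$$
r_k\le Cs'_k+o(1)r_{k+1}+CI_k+C\eta J_k=Cs_k'+\sum_{n=1}^N\nu_n*r_{k+n}.\tag{28}
$$
The positive measures $\nu_n$ do not depend on $k$ or $x$. For $\zeta>0$, their masses satisfy
$$
\sum_{n=1}^Ne^{-\zeta t_n}|\nu_n|\le o(1)+C\zeta^{-1/2}+C\eta(1+\log N).
$$
Since $\eta(1+\log N)\le2c^{1/4}$, we can fix $\zeta$ large and then take $c$ small so that the right side is at most $1/2$.

Iterate (28). The iteration terminates because each step increases the time index. Its $i$-th term is a sum of shifts and convolutions of $Cs'$, and only total shifts smaller than $N$ contribute. The total mass of these convolutions is therefore at most $e^{\zeta T}2^{-i}$. By (22),
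$$
\|r\|_{\mathcal K}\le C\|s'\|_{\mathcal K}\le C(\mathcal E+\mu\ell).
$$

**Step 5: conclusion.** Estimate (1) follows from (25) and $|w_k|\le Ch$. Estimate (2) follows from (26) and (22).

For (3), integrate the sum defining $\|s\|_{\mathcal K}$, with $k=0$, over $x\in B(x_0,2)$. For $y\in B(x_0,1)$ and $t\le T$ we have $\int_{B(x_0,2)}\gamma_t(x-y)\,dx\ge1/C$. Hence
$$
h\sum_k\int_{B(x_0,1)}s_k\le C\|s\|_{\mathcal K}\le C\mathcal E .
$$
Now (26) and slowness give (3).

Finally, (1) gives $|\bar u_k-u_k|\le C\sqrt{\mathcal E}\le Cc^{1/4}\eta\le\eta$ for small $c$. The right side of (2) is $o(1)$, because $(h+\delta)\ell^{\alpha-1}\le2\ell^\alpha$. So the unclipped predictor $\bar z$ is within $o(1)$ of $v_{k+1}(x)$. Neither projection is ever active. By backward induction, the clipped scheme is the original scheme. ∎

## 7. Proof of Theorem 2

**Part 1.** We have shown that $\beta,S$ are bounded in the untruncated scheme. Hence all its increments, including $Y(0,S)$, have size at most $a=C\ell(1+\|\xi\|_\infty)$. Suppose $Na\le\rho$. By backward induction, the truncated and untruncated schemes agree at time $t_k$ on the nodes with $|x|_\infty\le R+ka$. Take $k=0$.

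**Part 2.** Since $\Lambda\ge1$, the modified data satisfy (A) with constants independent of $\Lambda$. They are $4\Lambda$-periodic, and the scheme preserves this periodicity. By Theorem 1, the scheme satisfies (1) with respect to the solution $u^\Lambda$ of the modified equation.

On $[-\Lambda,\Lambda]^d$, the functions $u$ and $u^\Lambda$ solve the same equation with the same terminal value. Both are bounded, together with their first and second spatial derivatives. Their difference $W$ therefore solves
$$
(\partial_t+L)W+b_0\cdot\nabla W+c_0W=0,\qquad W(T)=0,
$$
in this cube, with $|b_0|,|c_0|,|W|\le C$. For $C_1$ large and any $a>0$, the maximum principle gives
$$
|W(t,x)|\le C\sum_{i,\pm}\exp\big(a(\pm x_i-\Lambda)+C_1(1+a^2)(T-t)\big).
$$
Taking $a=\rho/(2C_1T)$ gives $|u-u^\Lambda|\le Ce^{-\rho^2/(4C_1T)}$ on $|x|_\infty\le R$. ∎

## 8. Proof of Theorem 3

In this section, asymptotic notation refers to refinement of the discretization.

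**Part 1.** Take $d=1$, $\sigma=1$ and $b=0$. For $f=y$ and $H=1$, the error is
$$
e^T-(1+h)^N\sim Te^Th/2.
$$
For $f=0$, $H=\cos$ and $\xi=Z$, we have $\bar u_0(0)=(\mathbb Ee^{iY})^N$. The Fourier series of the periodic function $y\mapsto e^{i(\Pi y-y)}$ gives
$$
\mathbb Ee^{iY}=e^{-h/2}\Big(\frac{\sin(\delta/2)}{\delta/2}\Big)^{1+\iota}+O(e^{-h/\delta^2}).
$$
Under the hypotheses of Theorem 1, $h/\delta^2\ge\log^2N$. Therefore
$$
u_0(0)-\bar u_0(0)\sim\frac{(1+\iota)Te^{-T/2}}{24}\,\frac{\delta^2}h .
$$

**Part 2.** Take $\sigma=\mathrm{Id}$, $b=0$ and $H=0$. The sources $f=0$ and $f(x)=\operatorname{dist}(x_1,\delta\mathbb Z)$ agree on the grid. The corresponding solutions differ at $(0,0)$ by
$$
\int_0^T\mathbb E\operatorname{dist}(B^1_t,\delta\mathbb Z)\,dt\sim T\delta/4 .
$$

**Part 3.** Let $\ell\le1/2$ and $0<\mu\le1$. Take $H=\sin$ and
$$
\sigma(x)=1+\ell\cos(x/\ell),\qquad f(x)=\tfrac12\sigma(x)^2\sin x,\qquad
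b(x,z)=\mu\cos x\,\min\big(1,|z-\sigma(x)\cos x|\big).
$$
Assumption (A) holds uniformly in $h$ and $\mu$. The solution is $u=\sin x$, with $v=\sigma(x)\cos x$ and $b(x,v)=0$.

Since $\mathcal E\le3h$, we have $\delta\le2h$ and $\sup s_k=o(\ell)$. By (2), $|\bar v_k-v|\le C\mu\ell+o(\ell)$. By Lemma 6(a), both $Y$ and $Y(0,S)$ equal $\ell Z+O_{L^2}(h)$. Since $v$ is uniformly Lipschitz,
$$
\mathbb Ev(x+Y(0,S))=\cos x+e^{-1/2}\ell\cos x\cos(x/\ell)+O(h).
$$
The regularized predictor therefore satisfies
$$
\bar z-v(x)=-(1-e^{-1/2})\,\ell\cos x\cos(x/\ell)+O(\mu\ell)+o(\ell).
$$
With $F(x)=|\cos x|^3|\cos(x/\ell)|$, it follows that
$$
\beta\cos x\ge\mu\ell\big((1-e^{-1/2})F(x)-C\mu\big)-o(\ell).
$$
Here $S=\Sigma$ and $g=f$. So (23) gives, uniformly on $\mathcal G$,
$$
e_k(x)=\mathbb Ee_{k+1}(x+Y)+h\beta\cos x+h\,o(\ell).
$$

Let $\bar X$ be the Markov chain with increments $Y$, started at $0$. Summing the last identity and using $|w_0|\le Ch$, we obtain
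$$
\bar u_0(0)-u_0(0)\ge\mu\ell\Big((1-e^{-1/2})\,h\sum_{k<N}\mathbb EF(\bar X_k)-C\mu\Big)-o(\ell).
$$
By Lemma 6(b), $\mathbb E\bar X_k^2\le Ct_k$. Thus $\mathbb P(|\bar X_k|\le1)\ge1/2$ on a fixed initial time interval. The function $F$ is $C/\ell$-Lipschitz, so
$$
\mathbb EF(x+Y)=|\cos x|^3\,\mathbb E|\cos(x/\ell+Z)|+O(\ell).
$$
For $|x|\le1$ and small $h$, this is bounded below by a positive constant. Hence $h\sum_{k<N}\mathbb EF(\bar X_k)$ has a positive lower bound independent of $h$ and $\mu$. Fixing $\mu$ small enough gives $\bar u_0(0)-u_0(0)\ge c'\sqrt h$ for all small $h$. ∎
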